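\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}

\title[Induced cycles of every length]{Uniform bounds and sharp inequalities for induced cycles of every length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every $k\ge6$, a graph with $m$ edges has at most
\[
 \frac98\left(\frac mk\right)^{k/2}
\]
induced $k$-cycles. Balanced blow-ups of $C_k$ have $(m/k)^{k/2}$ and are
conjectured to be optimal. For every $k\ge7$ we prove the conjectured bound
itself for the induced cycles that have no shortcut of length two, and we
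determine all cases of equality. This solves the edge-constrained problem for
$k$-cycles in graphs of odd girth $k\ge7$, where the Clebsch exception at
$k=5$ does not recur. With $n$ vertices prescribed, we obtain the sharp bound
$(n/k)^k$ for isometric $k$-cycles when $k\ge7$, and for induced hexagons in
triangle-free graphs. The factor $9/8$ for unrestricted induced cycles is not
removed. The proofs use entropy and require no computer calculation.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $I_k(G)$ be the number of induced $k$-cycles in a graph $G$, and let
$\rho(C_k,m)$ be its maximum over graphs with $m$ edges. Wang, Zhao, and
Lu~\cite[Conjecture~8]{WZL} and Chao, Cohen Antonir, Li, and
Yu~\cite[Conjecture~1.7]{CCLY} conjectured that $\rho(C_k,m)$ is asymptotic
to $(m/k)^{k/2}$, the count in a balanced blow-up of $C_k$. This holds for
$k=4$~\cite{CCLY}. Xu~\cite{Xu} showed that it fails for $k=5$: the correct
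value is larger by the factor $3/(2\sqrt2)$, and the extremal graphs come from
the Clebsch graph. It is natural to ask how large such a failure can be at
other lengths. The upper bounds of~\cite{WZL} lose a constant factor for even
$k$ and a factor depending on $k$ for odd $k$. Our first result bounds the
possible failure at all lengths at once.

\begin{theorem}[Uniform bound]\label{thm:uniform}
For every $k\ge6$ and every graph $G$ with $m$ edges,
\[
 I_k(G)\le\frac98\left(\frac mk\right)^{k/2}.
\]
\end{theorem}

Write $d_G$ for distance in $G$, and $d_C$ for distance along a cycle $C$.
Call $C$ \emph{taut} if
\[
 d_G(x,y)\ge\min\{3,d_C(x,y)\}\qquad\text{for all }x,y\in V(C).
\]
Thus $C$ is induced, and two vertices at distance at least three along $C$
have no common neighbor. Replacing $3$ by $2$ in the display gives the
definition of an induced cycle. The cycle is \emph{isometric} if $d_G=d_C$ on
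$V(C)$. Every isometric cycle is taut.

\begin{theorem}[Sharp bound and equality]\label{thm:sharp}
For every $k\ge7$, a graph with $m$ edges has at most $(m/k)^{k/2}$ taut
$k$-cycles. For $m>0$, equality holds if and only if deleting the isolated
vertices leaves a blow-up of $C_k$ whose consecutive class sizes satisfy
$s_is_{i+1}=m/k$ for every $i$.
\end{theorem}

For odd $k$ the class sizes must therefore be equal, while for even $k$ they
may alternate between two values. A shortest odd cycle is isometric, since a
shortcut together with one of the two arcs would form a shorter odd closed
walk. This gives the following consequence.

\begin{corollary}[Shortest odd cycles]\label{cor:odd}
Let $k\ge7$ be odd. A graph with $m>0$ edges and no odd cycle shorter than
$k$ has at most $(m/k)^{k/2}$ cycles of length $k$. Up to isolated vertices,
the balanced blow-ups of $C_k$ are the only graphs attaining this bound.
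\end{corollary}

The restriction $k\ge7$ in the corollary is necessary. The Clebsch graph is
triangle-free, so the sharp bound for $k=5$ is the larger one of~\cite{Xu}.

For graphs with $n$ vertices, Pippenger and Golumbic~\cite{PG} conjectured
that $I_k(G)\le n^k/(k^k-k)$ for $k\ge5$. Balogh, Hu, Lidick\'y, and
Pfender~\cite{BHLP} settled $k=5$, and two recent
preprints~\cite{LongCycles,LongPaths} settle all sufficiently large $k$.
Kr\'al', Norin, and Volec~\cite{KNV} proved $I_k(G)\le2(n/k)^k$ for every
$k\ge5$. Grzesik and Kielak~\cite{GK} proved the bound $(n/k)^k$ for graphs of
odd girth $k\ge7$, and conjectured it for induced $k$-cycles in all
triangle-free graphs. The case $k=5$ is the pentagon theorem of
Grzesik~\cite{Grzesik} and of Hatami, Hladk\'y, Kr\'al', Norine, and
Razborov~\cite{HHKNR}. We extend the odd-girth theorem to isometric cycles
in arbitrary graphs, and prove the conjecture for $k=6$.

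\begin{theorem}[Isometric cycles]\label{thm:isometric}
For every $k\ge7$, a graph with $n$ vertices has at most $(n/k)^k$ isometric
$k$-cycles.
\end{theorem}

\begin{theorem}[Hexagons]\label{thm:hexagon}
Every graph $G$ with $n$ vertices and $m$ edges satisfies
\[
 I_6(G)\le\frac m6\left(\frac n6\right)^4.
\]
If $G$ is triangle-free, then $I_6(G)\le(n/6)^6$, with equality exactly for
the balanced blow-ups of $C_6$.
\end{theorem}

These results fall short of the edge conjecture, because
Theorem~\ref{thm:sharp} excludes cycles with a shortcut of length two.
They also settle no new case of the Pippenger--Golumbic conjecture.

Three ingredients are borrowed. Averaging a greedy construction over all
starting points of the cycle is the method of~\cite{KNV}. Skipping a vertex
and locating the next one by its distances is the device of~\cite{GK}.
Entropy was applied to edge inducibility in~\cite{WZL,CCLY}. Conditionally
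independent copies are a standard part of the entropy method.

Our main step concerns vertices that are revealed after both of their
neighbors. The entropy of such a vertex can be moved to another place on the
cycle, where it is paired with the entropy of a single vertex to form that of
an edge. This removes the need for a perfect matching of the cycle, so odd
and even lengths are treated together. Section~\ref{sec:random} gives the
resulting entropy bounds. Sections~\ref{sec:uniform} and~\ref{sec:sharp}
combine them in two ways, each reducing the problem to an inequality for one
cycle and one edge. Section~\ref{sec:equality} treats equality, and
Section~\ref{sec:vertex} treats the vertex constraint.

\section{Random cycles and their resamplings}\label{sec:random}

Fix $k\ge6$ and a nonempty family $\F$ of induced $k$-cycles in a finite
simple graph $G$ with $m$ edges. Put $q=m/k$. A \emph{labeling}
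$v=(v_1,\ldots,v_k)$ lists the vertices of a member of $\F$ in cyclic order.
Each member has $2k$ labelings, and indices are read modulo $k$. A
\emph{segment} is an initial part of some labeling. Logarithms are natural,
$H$ denotes Shannon entropy, and $\sim$ denotes adjacency.

Let $X=(X_1,\ldots,X_k)$ be a uniformly random labeling. Its law is invariant
under rotations and reflections of the indices. Define
\[
 h_j=H(X_{j+1}\mid X_1,\ldots,X_j),\qquad
 \beta=H(X_3\mid X_1,X_2,X_4,X_5).
\]
Conditioning does not increase entropy. Hence $h_1\ge\cdots\ge h_{k-1}$, and
the entropy of one coordinate given any set of the others is at least
$h_{k-1}$. Since $H(X)=\log(2k|\F|)$ and $H(X_1,X_2)\le\log(2m)$,
\begin{equation}\label{eq:chain}
 \log|\F|\le\log q+\sum_{j=2}^{k-1}h_j.
\end{equation}
Equality holds exactly when $(X_1,X_2)$ is uniform on the oriented edges
of $G$.

\subsection{Four kinds of candidate edges}

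For a labeling $v$, define sets of oriented edges $(a,b)$ by the following
conditions.
\begin{itemize}
\item $B_j(v)$, for $2\le j\le k-3$: the tuple $(v_1,\ldots,v_j,a,b)$ is a
segment.
\item $R_j(v)$, for $4\le j\le k-2$: both $(v_1,\ldots,v_j,a)$ and
$(v_1,\ldots,v_{j-1},b,a)$ are segments.
\item $D(v)$: the tuple $(v_1,v_2,c,a,b)$ is a segment for some $c$.
\item $T(v)$: both $(v_1,a,v_3,v_4)$ and $(a,b,v_4)$ are segments.
\end{itemize}

\begin{lemma}[Entropy bounds]\label{lem:entropy}
In the indicated ranges of $j$,
\begin{align}
 h_j+h_{j+1}&\le\E\log|B_j(X)|,\label{eq:B}\\
 h_j+h_{k-1}&\le\E\log|R_j(X)|,\label{eq:R}\\
 h_2+h_3+h_4-\beta&\le\E\log|D(X)|,\label{eq:D}\\
 \beta+h_{k-1}&\le\E\log|T(X)|.\label{eq:T}
\end{align}
\end{lemma}
\begin{proof}
A conditional entropy is at most the expected logarithm of the size of the
conditional support. The left sides of \eqref{eq:B} and \eqref{eq:D} are
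$H(X_{j+1},X_{j+2}\mid X_1,\ldots,X_j)$ and $H(X_4,X_5\mid X_1,X_2)$, which
proves these two bounds.

For \eqref{eq:R}, let $Y$ be a fresh sample from the law of $X_j$ given
$X_1,\ldots,X_{j-1},X_{j+1}$. Then $(X_{j+1},Y)\in R_j(X)$, and this set
depends only on $X_1,\ldots,X_j$. Moreover,
\[
 H(X_{j+1},Y\mid X_1,\ldots,X_j)
 =h_j+H(X_j\mid X_1,\ldots,X_{j-1},X_{j+1})\ge h_j+h_{k-1}.
\]

For \eqref{eq:T}, let $Y$ be a fresh sample from the law of $X_3$ given
$X_2,X_4$. Then $(X_2,Y)\in T(X)$, this set depends only on $X_1,X_3,X_4$, and
\[
 H(X_2,Y\mid X_1,X_3,X_4)=H(X_2\mid X_1,X_3,X_4)+H(X_3\mid X_2,X_4).
\]
The first term is at least $H(X_2\mid X_0,X_1,X_3,X_4)=\beta$, and the second
is at least $h_{k-1}$.
\end{proof}

\subsection{Averaging over the labelings}

Let $A$ be one of these candidate sets. For $C\in\F$ and an edge $e$ of $G$,
let $N_A=N_A(C,e)$ count the pairs consisting of a labeling $v$ of $C$ and an
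orientation of $e$ that lies in $A(v)$. In $\E N_A$, the cycle $C$ and the edge
$e$ are independent and uniform.

\begin{lemma}[Linearization]\label{lem:linear}
For every $\lambda>0$,
\[
 \E\log|A(X)|\le\log(\lambda q)-1+\frac{\E N_A}{2\lambda}.
\]
Equality requires $|A(v)|=\lambda q$ for every labeling $v$.
\end{lemma}
\begin{proof}
Double counting gives $\E|A(X)|=(q/2)\,\E N_A$. Apply $\log x\le x-1$ with
$x=|A(X)|/(\lambda q)$.
\end{proof}

For a given labeling, at most one orientation of an edge lies in $B_j(v)$,
$R_j(v)$, or $T(v)$. Indeed, the two ends are distinguished by adjacency to
$v_j$, $v_{j-1}$, and $v_4$, respectively. For these sets $N_A$ therefore
counts labelings.

\section{A single certificate for all lengths}\label{sec:uniform}

Fix $C\in\F$ and an edge $e$, which may meet $C$. Let $S$ be the set of
vertices of $C$ adjacent to at least one end of $e$. If $S$ is nonempty, it
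cuts $C$ into arcs, called \emph{gaps}, whose lengths sum to $k$. When $|S|=1$
there is one gap, of length $k$. Every gap is regarded as having two ends.

Suppose that a labeling $v$ is counted by $N_{B_j}$. Since the cycles are
induced and $j+2\le k-1$, we have $v_j\in S$ and $v_1,\ldots,v_{j-1}\notin S$.
Thus $N_{B_j}$ is at most twice the number of gaps of length at least $j$.

Suppose that $v$ is counted by $N_{R_j}$. Then $v_{j-1},v_j\in S$ and
$v_1,\ldots,v_{j-2}\notin S$. Thus $N_{R_j}$ is at most the number of places
where a gap of length at least $j-1$ meets a gap of length one.

\begin{proposition}[Gap inequality]\label{prop:gap}
For every $C\in\F$ and every edge $e$,
\begin{equation}\label{eq:gap}
 4N_{B_2}+3\sum_{j=4}^{k-3}N_{B_j}+4N_{R_4}+4N_{R_{k-2}}\le6k-12.
\end{equation}
\end{proposition}
\begin{proof}
If $S$ is empty, the left side vanishes. Otherwise give a gap of length $g$
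the budget $6g$, and subtract the bound on its contribution to the $B$-terms.
The remaining surplus is
\[
 \sigma(g)=\begin{cases}
 6,&g=1,\\
 4,&g=2,\\
 10,&3\le g\le k-3,\\
 10+6(g-k+3),&k-3\le g\le k.
 \end{cases}
\]
We must show that the total surplus exceeds the $R$-terms by at least $12$.

If every gap has length at most two, the $R$-terms vanish. There are at least
three gaps, each with surplus at least four.

Suppose that the longest gap has length between $3$ and $k-4$. Then
$N_{R_{k-2}}=0$, and each meeting of a unit gap with a gap of length at least
three costs at most four. Charge three to the unit gap and one to the other
gap. No surplus becomes negative, and the longest gap retains at least eight.
Any other gap of length at least two retains at least four. If there is no
such gap, there are at least four consecutive unit gaps, and one of them
retains six.

Finally, suppose that some gap has length at least $k-3$. Up to reflection,
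the possible cyclic sequences of gaps are as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
Gaps&Total surplus&Bound on the $R$-terms\\
\midrule
$(k)$&$28$&$0$\\
$(k-1,1)$&$28$&$16$\\
$(k-2,2)$&$20$&$0$\\
$(k-2,1,1)$&$28$&$16$\\
$(k-3,3)$&$20$&$0$\\
$(k-3,2,1)$&$20$&$8$\\
$(k-3,1,1,1)$&$28$&$16$\\
\bottomrule
\end{tabular}
\end{center}
The difference is at least $12$ in every row.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $\F$ consist of all induced $k$-cycles; we may assume that it is nonempty.
We have
\[
 2\sum_{j=2}^{k-1}h_j=2(h_2+h_3)+\sum_{j=4}^{k-3}(h_j+h_{j+1})
 +(h_4+h_{k-1})+(h_{k-2}+h_{k-1}).
\]
For $k=6$ the middle sum is empty and the last two terms coincide. In all
cases there are $k-2$ parenthesized terms, counting the first one twice.

Apply \eqref{eq:B} and \eqref{eq:R}. Then use Lemma~\ref{lem:linear} with
$\lambda=3/2$ for $B_2$, with $\lambda=3/4$ for $R_4$ and $R_{k-2}$, and with
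$\lambda=1$ for the other sets. If $M$ denotes the left side of
\eqref{eq:gap}, this gives
\[
 2\sum_{j=2}^{k-1}h_j\le(k-2)\log q+2\log\frac98+\frac{\E M}{6}-(k-2).
\]
By Proposition~\ref{prop:gap}, the last two terms have nonpositive sum.
Now \eqref{eq:chain} yields $|\F|\le\frac98q^{k/2}$.
\end{proof}

\begin{remark}\label{rem:obstruction}
The last two rows of the table explain the constant. The gap bounds on
$(N_{B_2},N_{R_4},N_{R_{k-2}})$ are $(4,1,1)$ in one row and $(2,2,2)$ in the
other. An equal mixture of the two rows allows $\E|B_2|=3q/2$ and
$\E|R_4|=\E|R_{k-2}|=3q/4$, with the other means equal to $q$. Hence no other
choice of the parameters $\lambda$ improves on $9/8$ in this argument.
\end{remark}

\section{The sharp inequality}\label{sec:sharp}

Now let $k\ge7$ and let $\F$ consist of all taut $k$-cycles. We avoid the
obstruction in Remark~\ref{rem:obstruction} by replacing one of the two uses
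of $B_2$ with $D$. The vertex skipped by $D$ is then accounted for by $T$.

\subsection{The distance profile of an edge}

Fix $C\in\F$ and an edge $e$. Give a vertex of $C$ the value $1$, $2$, or $3$
according as its distance in $G$ from the nearer end of $e$ is at most one,
exactly two, or at least three. The vertices of value $1$ form the set $S$.
Consecutive values differ by at most one. A \emph{run} is a maximal set of
consecutive vertices of value $3$.

Every segment lies on a taut cycle. A labeling $v$ counted by one of the
candidate sets must therefore begin with the following values.
\begin{center}
\begin{tabular}{ll}
\toprule
Candidate set&Values of $v_1,v_2,\ldots$\\
\midrule
$D$&$3,2$\\
$B_2$&$2,1$\\
$B_j$, $4\le j\le k-4$&$3^{[j-2]},2,1$\\
$B_{k-3}$&$2,3^{[k-6]},2,1$\\
$R_{k-2}$&$2,3^{[k-6]},2,1,1$\\
$T$&$1,*,1,1$\\
\bottomrule
\end{tabular}
\end{center}
Here $3^{[\ell]}$ denotes $\ell$ consecutive threes, and $*$ is unrestricted.
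For example, if $(a,b)\in B_j(v)$ and $i\le j-2$, then the two arcs from $v_i$
to the edge $ab$ in the relevant member of $\F$ have lengths $j+1-i\ge3$ and
$k-j-2+i$. The latter is at least three unless $j=k-3$ and $i=1$, in which case
it is two. If $(a,b)\in D(v)$, then $d_G(v_2,a)=2$ and $d_G(v_2,b)=3$. Thus
$N_D$ also counts labelings.

\begin{lemma}\label{lem:T}
We have $N_T\le2$, and $N_T=0$ if $|S|\le2$.
\end{lemma}
\begin{proof}
The second claim follows from the table. By tautness, the neighbors on $C$ of
any vertex have pairwise distances at most two along $C$. As $k\ge7$, they lie
among three consecutive vertices.

Suppose that $(a,b)\in T(v)$. Then $a\sim v_1,v_3$, so $a$ determines the
labeling of $C$ up to reflection in $v_2$. If both labelings occurred, $b$
would be adjacent to $v_4$ and $v_0$. These have distance $\min\{4,k-4\}\ge3$
along $C$, a contradiction. Each orientation of $e$ thus contributes at most
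one.
\end{proof}

\begin{proposition}[Profile inequality]\label{prop:profile}
For every $C\in\F$ and every edge $e$,
\begin{equation}\label{eq:profile}
 N_D+N_{B_2}+\sum_{j=4}^{k-3}N_{B_j}+N_{R_{k-2}}+N_T\le2k-4.
\end{equation}
\end{proposition}
\begin{proof}
The quantities $N_D$ and $N_{B_2}$ are at most the numbers of edges of $C$ with
values $\{2,3\}$ and $\{1,2\}$, respectively. If the value $1$ or the value $3$
is absent, only $D$, $B_2$, and $T$ can contribute. The left side is then at
most $k+2\le2k-4$.

Suppose that both values occur. Let $s,t,u$ be the numbers of vertices of
values $1,2,3$, and let $r$ be the number of runs. Each end of a run with $\ell$
vertices contributes at most one to $N_D$, and at most $\ell-1$ to the sum of
$N_{B_j}$ over $4\le j\le k-4$. Hence
\begin{equation}\label{eq:runs}
 N_D+\sum_{j=4}^{k-4}N_{B_j}\le2u.
\end{equation}
The vertices of value $2$ have $2t$ incidences with edges of $C$, of which
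$2r$ lead to runs. Thus $N_{B_2}\le2t-2r$, and
\begin{equation}\label{eq:base}
 N_D+N_{B_2}+\sum_{j=4}^{k-4}N_{B_j}\le2k-2s-2r.
\end{equation}

If no run has exactly $k-6$ vertices, then $N_{B_{k-3}}=N_{R_{k-2}}=0$.
Lemma~\ref{lem:T} gives $N_T\le2(s-1)$, and \eqref{eq:base} proves the claim.

Otherwise fix a run with $k-6$ vertices. Removing it and its two neighbors,
which have value $2$, leaves a path $P$ on four vertices that contains $S$.

Suppose that $r\ge2$. Then $P$ contains a vertex of value $3$, and this vertex
has no neighbor in $S$. Therefore $S$ is a single vertex or an adjacent pair.
It follows that
\[
 N_{B_{k-3}}\le2,\qquad N_{R_{k-2}}\le2(s-1),\qquad N_T=0.
\]
Adding these bounds to \eqref{eq:base} gives at most $2k-2r\le2k-4$.

It remains to consider $r=1$, when $u=k-6$. By \eqref{eq:runs} and
$N_{B_{k-3}}\le2$, it is enough to prove
\[
 N_{B_2}+N_{R_{k-2}}+N_T\le6.
\]
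If $S$ is one interval of $P$, each term is at most two. Otherwise $S$
consists of two intervals, so $N_{B_2}\le4$. Their sizes are $1,1$ or $1,2$.
In the first case the other two terms vanish. In the second case the values on
$P$ are $1,2,1,1$ up to reflection, and each of the other two terms is at most
one.
\end{proof}

\subsection{Proof of the bound}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:sharp}]
We may assume that $\F$ is nonempty. Use the decomposition
\begin{equation}\label{eq:decomposition}
\begin{split}
 2\sum_{j=2}^{k-1}h_j={}&(h_2+h_3+h_4-\beta)+(h_2+h_3)
 +\sum_{j=4}^{k-3}(h_j+h_{j+1})\\
 &+(h_{k-2}+h_{k-1})+(\beta+h_{k-1}).
\end{split}
\end{equation}
By Lemma~\ref{lem:entropy}, its $k-2$ terms are bounded using the candidate
sets in \eqref{eq:profile}, in the same order. Apply Lemma~\ref{lem:linear} to
each with $\lambda=1$. Proposition~\ref{prop:profile} gives
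\[
 2\sum_{j=2}^{k-1}h_j\le(k-2)(\log q-1)+\frac{2k-4}{2}=(k-2)\log q.
\]
Together with \eqref{eq:chain}, this proves $|\F|\le q^{k/2}$.
\end{proof}

\section{Classification of equality}\label{sec:equality}

\begin{proof}[Equality in Theorem~\ref{thm:sharp}]
A blow-up with $s_is_{i+1}=q$ for all $i$ has $kq$ edges and
$\prod_is_i=q^{k/2}$ transversal cycles. All of them are taut.

Conversely, suppose that $|\F|=q^{k/2}>0$. Equality then holds in
\eqref{eq:chain} and in every application of Lemmas~\ref{lem:entropy}
and~\ref{lem:linear} in the preceding proof. Hence each term of
\eqref{eq:decomposition} equals $\log q$. In particular
$h_2+h_3=h_{k-2}+h_{k-1}$, and monotonicity gives $h_2=h_{k-1}$. Given
$X_1,X_2$, the coordinate $X_3$ is therefore independent of the remaining
coordinates.

For a labeling $v$, let $V_i(v)$ be the set of vertices that can replace $v_i$
to give a labeling; it includes $v_i$. This is the support of $X_i$ given
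the other coordinates, so it is a function of $(v_{i-2},v_{i-1})$. By
reflection, it is also a function of $(v_{i+1},v_{i+2})$. A replacement of one
coordinate leaves one of these two pairs unchanged. It consequently changes
none of the sets $V_i(v)$.

Fix $v$ and write $V_i=V_i(v)$. By successive replacements, every element of
$V_1\times\cdots\times V_k$ is a labeling. Thus the sets $V_i$ are disjoint,
and consecutive ones are completely joined. Moreover, a labeling that agrees
with $v$ in two consecutive coordinates lies in this product. This follows by
induction around the cycle, since each support is determined by the two
preceding coordinates.

Put $s_i=|V_i|$. The edge $v_iv_{i+1}$ lies in exactly
$(s_1\cdots s_k)/(s_is_{i+1})$ members of $\F$. Equality in \eqref{eq:chain}
says that every edge lies in exactly $k|\F|/m=q^{k/2-1}$ members. Hence the
products $s_is_{i+1}$ have a common value $c$, and $c^{k/2-1}=q^{k/2-1}$. So
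$c=q$, and the $k$ complete bipartite graphs between consecutive classes
contain all $m$ edges of $G$.
\end{proof}

\section{Sharp bounds on the vertex scale}\label{sec:vertex}

Let $G$ have $n$ vertices and put $p=n/k$. For a candidate set $A(v)$ of
vertices, let $N_A(C,z)$ count the labelings $v$ of $C$ with $z\in A(v)$.
Lemma~\ref{lem:linear} holds with the same proof when $q$ is replaced by $p$
and the uniform edge is replaced by a uniform vertex $z$. We keep the notation
$V_i(v)$ from Section~\ref{sec:equality}, relative to the family $\F$ under
consideration. For $4\le j\le k-2$, put
\[
 A_j(v)=\{z:z\sim v_j,\ z\not\sim v_1,\ldots,v_{j-1}\}.
\]
Then $h_j\le\E\log|A_j(X)|$ and $h_{k-1}=\E\log|V_k(X)|$.

\subsection{Isometric cycles}

\begin{proof}[Proof of Theorem~\ref{thm:isometric}]
Let $\F$ be the family of isometric $k$-cycles, assumed nonempty. Reveal $X$ in
the order $X_1,X_4,X_2,X_3,X_5,\ldots,X_k$. For $X_4,X_2,X_3$ use the sets
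\begin{gather*}
 A_1(v)=\{z:d_G(z,v_1)=3\},\qquad
 A_2(v)=\{z:z\sim v_1,\ d_G(z,v_4)=2\},\\
 A_3(v)=\{z:z\sim v_2,v_4\}.
\end{gather*}
Fix $C$ and $z$, and identify $V(C)$ with $\mathbb Z_k$. Put $f(i)=d_G(z,i)$,
$Z=f^{-1}(1)$, and $w=|f^{-1}(3)|$. Then $N_{A_1}=2w$. We claim that
\begin{equation}\label{eq:vertex}
 w+\sum_{j=2}^{k-2}N_{A_j}+N_{V_k}\le2k-2.
\end{equation}
Granting this, apply Lemma~\ref{lem:linear} with $\lambda=2$ for $A_1$ and
$\lambda=1$ otherwise. We obtain $H(X)\le\log n+\log2+(k-1)\log p$, which is
equivalent to $|\F|\le p^k$.

If $Z$ is empty, the left side of \eqref{eq:vertex} is $w\le k$. Otherwise
use the inequality $f(i)+f(j)\ge d_C(i,j)$. It confines $Z$ to three
consecutive positions, so $N_{A_j}\le2$ for $4\le j\le k-2$. It remains to show
that
\begin{equation}\label{eq:eight}
 w+N_{A_2}+N_{A_3}+N_{V_k}\le8.
\end{equation}
A position with $f=3$ has distance between two and four from every element of
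$Z$, so $w\le6$. Also, $N_{A_2}$ counts the pairs $(i,j)$ with $i\in Z$,
$j=i\pm3$, and $f(j)=2$. Up to rotation there are three cases.

If $Z=\{0\}$, then $N_{A_2}\le2$ and $N_{A_3}=N_{V_k}=0$.

If $Z=\{0,1\}$, again $N_{A_3}=N_{V_k}=0$. For $k\ge8$ we have
$f(-3),f(4)\ge3$, and hence $N_{A_2}\le2$. For $k=7$ we have $w\le3$ and
$N_{A_2}\le4$.

Finally, let $\{-1,1\}\subseteq Z\subseteq\{-1,0,1\}$. Then $N_{A_3}=2$. If
$N_{V_k}>0$, replacing the vertex $0$ by $z$ gives an isometric cycle. Thus
$f(i)=d_C(0,i)$ for $i\ne0$, and all four terms of \eqref{eq:eight} equal two.
Suppose instead that $N_{V_k}=0$. Assign each pair $(i,j)$ counted by $N_{A_2}$
to the position $j$. The positions $-2,\ldots,2$ contribute at most two to
$w+N_{A_2}$. On the other positions,
\[
 f(j)\ge\max\{d_C(j,1),d_C(j,-1)\}-1.
\]
For $k=7$ there are two such positions, each contributing at most two. For
$k=8$ the positions $3,4,5$ contribute at most $1,2,1$. For $k\ge9$ all these
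positions have $f\ge3$, and at most four can have $f=3$. Hence
$w+N_{A_2}\le6$, which proves \eqref{eq:eight}.
\end{proof}

\subsection{Induced hexagons}

For hexagons no hypothesis on distances is needed. We reveal a random end of
the edge opposite to the starting edge, without specifying which end it is.

\begin{proof}[Proof of Theorem~\ref{thm:hexagon}]
Let $\F$ be the family of induced hexagons, assumed nonempty. According to an
independent fair coin, put
\[
 Y=(X_4,X_3,X_5,X_6)\qquad\text{or}\qquad Y=(X_5,X_6,X_4,X_3).
\]
The triple $(X_1,X_2,Y_2)$ determines the coin. Therefore
$H(Y\mid X_1,X_2)=H(X\mid X_1,X_2)+\log2$. Define
\begin{align*}
 W(v)&=\{z:z\not\sim v_1,v_2\},\\
 Q(v)&=\{z:z\sim v_4,\ z\text{ is adjacent to exactly one of }v_1,v_2\}.
\end{align*}
The two outcomes of the coin are exchanged by the reflection that swaps $1$
and $2$. The chain rule for $Y$ thus gives
\begin{multline}\label{eq:hexagon}
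 H(X\mid X_1,X_2)\le\E\log\frac{|W(X)|}{2}+\E\log|Q(X)|\\
 +\E\log|A_4(X)|+\E\log|V_6(X)|.
\end{multline}

Fix $C$ and $z$, and let $Z\subseteq\mathbb Z_6$ be the neighborhood of $z$
on $C$. The number $N_W/2$ counts the edges of $C$ disjoint from $Z$. The
number $N_Q$ counts the pairs $(i,\epsilon)\in Z\times\{\pm1\}$ for which
exactly one of $i+2\epsilon$ and $i+3\epsilon$ lies in $Z$. Up to symmetry
there are thirteen sets $Z$.
\begin{center}
\begin{tabular}{lccccc}
\toprule
$Z$&$N_W/2$&$N_Q$&$N_{A_4}$&$N_{V_6}$&Sum\\
\midrule
$\varnothing$&6&0&0&0&6\\
$0$&4&0&2&0&6\\
$01$&3&0&2&0&5\\
$02$&2&2&2&2&8\\
$03$&2&4&0&0&6\\
$012$&2&2&2&2&8\\
$013$&1&4&0&0&5\\
$024$&0&6&0&0&6\\
$0123$&1&4&0&0&5\\
$0124$&0&6&0&0&6\\
$0134$&0&4&0&0&4\\
$01234$&0&4&0&0&4\\
$012345$&0&0&0&0&0\\
\bottomrule
\end{tabular}
\end{center}
Every sum is at most eight. Apply Lemma~\ref{lem:linear} to \eqref{eq:hexagon},
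with $\lambda=2$ for $W$ and $\lambda=1$ otherwise. This gives
$H(X\mid X_1,X_2)\le4\log p$. Hence $12I_6(G)\le2mp^4$, which is the first
assertion.

Now let $G$ be triangle-free. Use $H(X_1,X_2)\le\log n+\E\log\deg(X_1)$, and
apply Lemma~\ref{lem:linear} to the neighborhood of $v_1$ with $\lambda=2$.
This adds $|Z|$ to the sum in the table and raises the permitted sum to ten.
Only the rows $\varnothing,0,02,03,024$ can occur, and their new sums are
$6,7,10,8,9$. Thus $12I_6(G)\le2np^5=12p^6$.

At equality, every vertex has type $02$ with respect to every induced hexagon,
and $|V_i(v)|=p$ for all $i$ and $v$. For a fixed labeling $v$, the six sets
$V_i(v)$ therefore partition $V(G)$. They are independent because $G$ is
triangle-free. After $v_i$ is replaced by any $x\in V_i(v)$, every vertex still
has exactly two neighbors on the hexagon. Hence $x$ and $v_i$ have the same
neighborhood, and $G$ is a balanced blow-up of $C_6$. Conversely, such a
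blow-up has $p^6$ transversal hexagons.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHLP}
J. Balogh, P. Hu, B. Lidick\'y, and F. Pfender, \emph{Maximum density of
induced 5-cycle is achieved by an iterated blow-up of 5-cycle}, European J.
Combin. \textbf{52} (2016), 47--58.

\bibitem{CCLY}
T.-W. Chao, A. Cohen Antonir, A. Li, and H.-H. H. Yu, \emph{Edge inducibility
via local directed graphs}, 2025, arXiv:2509.24064.

\bibitem{Grzesik}
A. Grzesik, \emph{On the maximum number of five-cycles in a triangle-free
graph}, J. Combin. Theory Ser. B \textbf{102} (2012), 1061--1066.

\bibitem{GK}
A. Grzesik and B. Kielak, \emph{On the maximum number of odd cycles in graphs
without smaller odd cycles}, J. Graph Theory \textbf{99} (2022), 240--246.

\bibitem{HHKNR}
H. Hatami, J. Hladk\'y, D. Kr\'al', S. Norine, and A. Razborov, \emph{On the
number of pentagons in triangle-free graphs}, J. Combin. Theory Ser. A
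\textbf{120} (2013), 722--732.

\bibitem{KNV}
D. Kr\'al', S. Norin, and J. Volec, \emph{A bound on the inducibility of
cycles}, J. Combin. Theory Ser. A \textbf{161} (2019), 359--363.

\bibitem{PG}
N. Pippenger and M. C. Golumbic, \emph{The inducibility of graphs}, J. Combin.
Theory Ser. B \textbf{19} (1975), 189--203.

\bibitem{WZL}
Y. Wang, X. Zhao, and M. Lu, \emph{Edge version of the inducibility via the
entropy method}, Electron. J. Combin. \textbf{33} (2026), no.~2, Paper P2.17.

\bibitem{Xu}
Y. Xu, \emph{Sharp bounds, stability, and arithmetic fluctuations for induced
pentagons}, 2026, arXiv:2610.40691.

\bibitem{LongCycles}
\emph{The inducibility of long cycles}, preprint, 2026, arXiv:2612.32993.

\bibitem{LongPaths}
\emph{The inducibility of long paths and cycles}, preprint, 2026,
arXiv:2612.35147.

\end{thebibliography}

\end{document}
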